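\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{enumerate}

\advance\textwidth30mm \advance\hoffset-14mm
\advance\textheight30mm \advance\voffset-18mm
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand\PW{\mathit{PW}}
\newcommand\R{\mathbb R}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cJ{\mathcal J}
\newcommand\cL{\mathcal L}
\newcommand\cR{\mathcal R}
\newcommand\cW{\mathcal W}
\newcommand\arsinh{\operatorname{arsinh}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title{Nikolskii Constants of Convex Bodies and Even Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
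The normalized $L^p$ Nikolskii constant of a convex body $K\subset\R^d$
satisfies the Nessel--Wilmes inequality $\cL_p(K)\le\lceil p/2\rceil^d$. For
$p\ge2$, the ceiling is known to be removable for intervals, boxes and
simplices. We prove that
\[
\cL_p(K)\le(p/2)^d
\]
holds for all convex bodies if and only if $p$ is an even integer. For every
other $p>2$ it fails by a factor exponential in $d$, already for
origin-symmetric bodies. In particular, the monotonicity conjecture for point
evaluation in Paley--Wiener spaces does not extend to convex bodies. The proof
reduces the problem to a tube domain and constructs a convex set whose
reproducing kernel is governed, near the boundary of the tube, by a prescribed
polynomial.
\end{abstract}

\keywords{Nikolskii constant, convex body, Paley--Wiener space, power trick,
tube domain, asymptotics with respect to dimension}

\subjclass[2020]{Primary 41A17, 41A44; Secondary 32A15, 42B30, 52A20}

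\maketitle

\section{Introduction}

For a convex body $K\subset\R^d$ and $0<p<\infty$, let $\PW_K^p$ consist of the
bounded continuous functions in $L^p(\R^d)$ whose Fourier transform is
supported in~$K$. The sharp Nikolskii constant and its normalized version are
defined by
\[
\cC_p(K)^{-1}=\inf\bigl\{\|f\|_p^p\colon f\in\PW_K^p,\ f(0)=1\bigr\},\qquad
\cL_p(K)=\frac{(2\pi)^d}{|K|}\,\cC_p(K).
\]
The quantity $\cL_p(K)$ is an affine invariant of $K$, and $\cL_2(K)=1$.

Passing from $f$ to $f^k$, the so-called power trick, shows that
\begin{equation}\label{eq:power}
\cC_{kp}(K)\le k^d\,\cC_p(K),\quad k\in\mathbb N.
\end{equation}
It leads to the classical estimate of Nessel and Wilmes \cite{Ne78},
\begin{equation}\label{eq:NW}
\cL_p(K)\le\lceil p/2\rceil^d.
\end{equation}
The ceiling appears because a non-integer power of an entire function need not
be entire. It is natural to ask whether it is only an artifact of the proof,
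that is, whether
\begin{equation}\label{eq:question}
\cL_p(K)\le(p/2)^d,\quad p\ge2.
\end{equation}

Several recent results point this way. Brevig, Chirre, Ortega-Cerd\`a and Seip
\cite{Br24} proved \eqref{eq:question} for $d=1$. They also conjectured that
$\cC_p/p$ decreases in $p$ in this case, which was confirmed in \cite{PW26}.
Brevig, G\'omez-Serrano, Ortega-Cerd\`a and Seip \cite[Sec.~4.1]{Br26} removed
the ceiling for trigonometric polynomials with spectrum in a box or in a
simplex, and this gives \eqref{eq:question} for these bodies. The base $p/2$
also governs the Euclidean ball $B^d$ at $p=1$. Here Dai, Gorbachev and
Tikhonov \cite{Da21} proved exponential decay, and Gorbachev \cite{Go26}
showed that
\[
\cL_1(B^d)=\Bigl(\frac\pi2+o(1)\Bigr)2^{-d}.
\]

To describe the worst case in high dimensions, put
\[
\Lambda(p)=\lim_{d\to\infty}\,\sup_{K\subset\R^d}\cL_p(K)^{1/d},
\]
where $K$ runs over origin-symmetric convex bodies. Since
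$\cL_p(K\times K')\ge\cL_p(K)\cL_p(K')$, the limit exists and equals the
supremum over $d$. Our main result settles \eqref{eq:question} for every
exponent.

\begin{thm}\label{thm:main}
Let $p\ge2$. If $p$ is an even integer, then $\Lambda(p)=p/2$. Otherwise
\begin{equation}\label{eq:main}
\frac p2<\Lambda(p)<\Bigl\lceil\frac p2\Bigr\rceil.
\end{equation}
In particular, \eqref{eq:question} holds for all convex bodies in all
dimensions if and only if $p$ is an even integer.
\end{thm}

Thus no factor subexponential in $d$ can repair \eqref{eq:question}, and the
one-dimensional monotonicity theorem has no analogue for convex bodies.

\begin{cor}\label{cor:monotone}
Let $p>2$ not be an even integer. There is $c_p>1$ such that for every
sufficiently large $d$ some origin-symmetric convex body $K\subset\R^d$
satisfies
\[
\frac{\cC_p(K)}{p^d}\ge c_p^d\,\frac{\cC_{2k}(K)}{(2k)^d}\quad
\text{for all }k\in\mathbb N.
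\]
Hence $q\mapsto\cC_q(K)/q^d$ is not nonincreasing.
\end{cor}

The same obstruction occurs on the torus, which we equip with the normalized
Haar measure.

\begin{cor}\label{cor:torus}
Let $p>2$ not be an even integer. There is $c_p>1$ such that for every
sufficiently large $d$ some trigonometric polynomial $T$ on $\mathbb T^d$
satisfies
\[
\|T\|_\infty^p>c_p^d\,\#\Bigl(\mathbb Z^d\cap\frac p2\,\Gamma\Bigr)\|T\|_p^p,
\]
where $\Gamma$ is an origin-symmetric convex body containing the spectrum of $T$.
\end{cor}

We expect \eqref{eq:power} to be the only comparison of its kind.

\begin{conj}
If $\cC_q(K)/q^d\le\cC_p(K)/p^d$ for all convex bodies in all dimensions, then
$q/p$ is an integer.
\end{conj}

The substance of Theorem~\ref{thm:main} is the lower estimate in
\eqref{eq:main}. The upper one is a short consequence of Beckner's inequality.

Our bodies are sublevel sets of $V(\xi^1)+\dots+V(\xi^N)$, where $N$ is large
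and $V$ is a convex function of $m=\lceil p/2\rceil+1$ variables. Their
Nikolskii constants are bounded from below through the kernel
$\psi(\lambda,x)=\int e^{ix\cdot\xi-\lambda V(\xi)}\,d\xi$. If $\psi$ has no
zeros, then the function $\psi^{2/p}$ gives the base $p/2$. We perturb the
zero-free example $V=\sum_j(1+\xi_j^2)^{1/2}$ so that, for small $\lambda$ and
for $x$ in a fixed region, $\psi$ is proportional to a prescribed polynomial in
$\lambda$. For a suitable polynomial, its zeros produce a strict gain.

The sign of the gain comes from the signs of the binomial coefficients
$\binom{p/2}{k}$. The same mechanism is behind the failure of the
Hardy--Littlewood majorant property for non-even exponents \cite{Bo62,Ba73},
although the constructions there are quite different.

\subsection*{Convention on constants}
We write $c$, $C$ for positive constants whose values can vary between
occurrences, and $A\asymp B$ for $cB\le A\le CB$. Constants may depend on $p$
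and on auxiliary functions fixed earlier. From Subsection~\ref{sec:laplace} on,
they do not depend on the small parameter $y$ or on the point $(\lambda,x)$.
Throughout, $\alpha=p/2$ and $[m]=\{1,\dots,m\}$.

\section{Lower estimate}

We show here that $\Lambda(p)\ge\alpha$ for all $p\ge2$, with strict inequality
when $\alpha\notin\mathbb N$.

\subsection{Reduction to a tube domain}
Let $V\colon\R^m\to[0,\infty)$ be an even convex function such that
$V(\xi)-\sum_j|\xi_j|$ is bounded. For $y>0$ put
\[
\Omega_y=\bigl\{(\lambda,x)\in\mathbb C\times\mathbb C^m\colon
\Re\lambda\ge y,\ \max_j|\Im x_j|<\Re\lambda\bigr\}.
\]
An \emph{amplitude} is a bounded continuous function $a(\lambda,\xi)$ that is
holomorphic in $\lambda$ for $\Re\lambda\ge y$. On $\Omega_y$ define
\[
I[a](\lambda,x)=\int_{\R^m}e^{ix\cdot\xi-\lambda V(\xi)}a(\lambda,\xi)\,d\xi,
\qquad \psi=I[1],\qquad Z=\psi(2y,0).
\]
Let $d\omega(\tau)=\pi^{-1}y\,(y^2+\tau^2)^{-1}d\tau$ be the harmonic measure of
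the half-plane $\Re\lambda>y$ at the point $2y$, and write
\[
\langle G\rangle=\int_\R\int_{\R^m}G(y+i\tau,x)\,dx\,d\omega(\tau).
\]
Plancherel's theorem in $x$ and Poisson's formula in $\lambda$ give the
reproducing identity
\begin{equation}\label{eq:reproducing}
\bigl\langle I[a]\,\overline\psi\,\bigr\rangle=(2\pi)^mI[a](2y,0).
\end{equation}

\begin{prop}\label{prop:transfer}
Let $p\ge2$, and let $g\not\equiv0$ be holomorphic on $\Omega_y$ with
$|g|^\alpha\le C|I[a]|$ for some amplitude~$a$. Then
\begin{equation}\label{eq:transfer}
\Bigl(\frac{\Lambda(p)}\alpha\Bigr)^m\ge
\frac{(2\pi)^m|g(2y,0)|^p}{Z\,\langle|g|^p\rangle}.
\end{equation}
\end{prop}

\begin{proof}
By Plancherel's theorem, $\|g(y+i\tau,\cdot)\|_p$ is bounded in $\tau$. Fix
$\varepsilon>0$, and let $\Theta$ be the outer function in $\Re\lambda>y$ with
boundary modulus $\|g(y+i\tau,\cdot)\|_p+\varepsilon$. Both $\Theta$ and
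$1/\Theta$ are bounded, and Jensen's inequality gives
$|\Theta(2y)|^p\le\int(\|g\|_p+\varepsilon)^p\,d\omega$. So it is enough to prove
that $g_1=g/\Theta$ satisfies
\begin{equation}\label{eq:g1-goal}
|g_1(2y,0)|^p\le\Bigl(\frac{\Lambda(p)}{2\pi\alpha}\Bigr)^mZ.
\end{equation}
We know that $\|g_1(y+i\tau,\cdot)\|_p\le1$ for almost all $\tau$, and that
\begin{equation}\label{eq:g1-growth}
|g_1(\lambda,x)|^\alpha\le C\int_{\R^m}e^{-\xi\cdot\Im x-V(\xi)\Re\lambda}\,d\xi.
\end{equation}

Let $d=Nm$. For $\xi=(\xi^1,\dots,\xi^N)\in\R^d$ put
$\mathbf V(\xi)=\sum_iV(\xi^i)$, and let $B_R=\{\mathbf V\le R\}$. For
$x=(x^1,\dots,x^N)\in\mathbb C^d$ define
\[
f_R(x)=\frac1{2\pi i}\int_{\Re\lambda=\sigma}e^{\lambda R/\alpha}
\prod_{i=1}^Ng_1(\lambda,x^i)\,\frac{d\lambda}{\lambda^2},\qquad
\sigma>\max\{y,|\Im x|_\infty\}.
\]
By \eqref{eq:g1-growth}, the integral does not depend on $\sigma$, so $f_R$ is
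entire. If $R\le NV(0)$, then letting $\sigma\to\infty$ gives $f_R(0)=0$.

Let $R>NV(0)$. Then $B_R$ is an origin-symmetric convex body; denote its
support function by $h_R$. For $Y=\Im x$, the Lagrange multiplier rule
provides $\sigma_0\ge0$ such that
\[
-Y\cdot\xi-\sigma_0\mathbf V(\xi)\le h_R(Y)-\sigma_0R,\quad \xi\in\R^d.
\]
This forces $\sigma_0\ge|Y|_\infty$. With $\sigma=\sigma_0+2y$, estimate
\eqref{eq:g1-growth} gives $|f_R(x)|\le C_{N,R}\,e^{h_R(Y)/\alpha}$. By the
Paley--Wiener--Schwartz theorem, the spectrum of $f_R$ lies in $\alpha^{-1}B_R$.

For real $x$ we may move the contour to $\Re\lambda=y$, and Minkowski's
inequality yields $\|f_R\|_p\le(2y)^{-1}e^{yR/\alpha}$. For $0<\delta<y$ we also
have $|B_R|\le e^{(2y-\delta)R}\psi(2y-\delta,0)^N$. Since
$\cL_p(B_R)\le\Lambda(p)^d$, it follows that
\[
|f_R(0)|\le\frac1{2y}
\Bigl[\Bigl(\frac{\Lambda(p)}{2\pi\alpha}\Bigr)^m\psi(2y-\delta,0)\Bigr]^{N/p}
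e^{(4y-\delta)R/p}.
\]
Insert this into the Laplace inversion formula
\[
\frac{g_1(2y,0)^N}{(2y)^2}=\frac1\alpha\int_0^\infty e^{-4yR/p}f_R(0)\,dR
\]
and take the power $p/N$. Letting $N\to\infty$ and then $\delta\to0$, we obtain
\eqref{eq:g1-goal}.
\end{proof}

For $m=1$ and $V(\xi)=|\xi|$, the kernel $\psi=2\lambda/(\lambda^2+x^2)$ has no
zeros in the convex set $\Omega_y$. With $g=\psi^{1/\alpha}$, the right-hand side of
\eqref{eq:transfer} equals $1$ by \eqref{eq:reproducing}. Therefore
\begin{equation}\label{eq:weak-lower}
\Lambda(p)\ge p/2,\quad p\ge2.
\end{equation}

In the rest of the section $\alpha>1$ is not an integer, and
\[
M=\lceil\alpha\rceil,\qquad \gamma=M-\alpha\in(0,1),\qquad m=M+1.
\]
We shall find $V$, $y$ and $g$ for which the right-hand side of
\eqref{eq:transfer} exceeds $1$.

\subsection{A one-dimensional inequality}
Let $\mathbb H=\{\Re\zeta\ge1\}$. Denote by $\cA$ the space of functions $D$
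that are holomorphic inside $\mathbb H$, real on $[1,\infty)$, and such that
$\zeta D(\zeta)$ is continuous on $\mathbb H\cup\{\infty\}$. The norm is
$\|D\|=\sup_{\mathbb H}|\zeta D|$.

Suppose that $Q$ is a real monic polynomial of degree $M$, that $D,E\in\cA$,
and that $Q+D\ne0$ on $\mathbb H$. With $\rho=E/(Q+D)$ and $\zeta=1+i\tau$, put
\begin{equation}\label{eq:J}
\cJ(Q,D,E)=\int_\R\Bigl\{|D+\alpha E|^2+
|Q+D|^2\bigl(|1+\rho|^p-|1+\alpha\rho|^2\bigr)\Bigr\}\,d\tau.
\end{equation}
For bounded $\rho$ we have
\begin{equation}\label{eq:taylor}
\bigl||1+\rho|^p-|1+\alpha\rho|^2\bigr|\le C|\rho|^2.
\end{equation}
Hence $\cJ$ is continuous in its three arguments, and
$|\cJ|\le C(\|D\|^2+\|E\|^2)$ as long as $\rho$ stays bounded.

For $\beta>0$ and $s=\zeta-1$, expand
\[
s^M\Bigl(1-\frac\beta s\Bigr)^\alpha=Q^\beta+U,\quad
Q^\beta=\sum_{j=0}^M\binom\alpha j(-\beta)^js^{M-j},\quad
U=\sum_{k>M}\binom\alpha k(-\beta)^ks^{M-k}.
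\]

\begin{lem}\label{lem:negative}
Let $D\in\cA$ be holomorphic at infinity, with $Q^\beta+D\ne0$ on $\mathbb H$.
Then there is $E\in\cA$ such that $\cJ(Q^\beta,D,E)<0$.
\end{lem}

\begin{proof}
Write $Q=Q^\beta$, and define $\rho$ and $E=(Q+D)\rho$ by
\[
(Q+D)^{1/\alpha}(1+\rho)=(s-\beta)\,s^{\gamma/\alpha}.
\]
Near infinity this says that $(Q+D)(1+\rho)^\alpha=Q+U$. Consequently
$\rho=O(s^{-M-1})$, $E\in\cA$, and
\begin{equation}\label{eq:H-U}
D+\alpha E=U+O(s^{-M-2}).
\end{equation}
On the line $s=i\tau$, the integrand in \eqref{eq:J} equals
\[
(\beta^2+\tau^2)^\alpha|\tau|^{2\gamma}-|Q|^2-2\Re\bigl\{\overline Q\,(D+\alpha E)\bigr\}.
\]
The integral of each of these three terms over $[-T,T]$ is a polynomial in $T$
plus $o(1)$. The total integral converges, so $\cJ$ is the sum of the three
constant terms.

The constant term for $|Q|^2$ is zero. For the first summand, analytic
continuation of the beta integral gives
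\[
\beta^{2M+1}\,\frac{\Gamma(\gamma+1/2)\,\Gamma(-M-1/2)}{\Gamma(-\alpha)}.
\]
This number is negative, because $\Gamma(-M-1/2)$ has sign $(-1)^{M+1}$ and
$\Gamma(-\alpha)$ has sign $(-1)^M$.

On the line of integration, $\overline Q$ coincides with the polynomial
\[
Q^*=(-1)^M\sum_{j=0}^M\binom\alpha j\beta^js^{M-j}.
\]
Replace the segment $[-iT,iT]$ by the right semicircle. By \eqref{eq:H-U}, the
constant term of $\int Q^*(D+\alpha E)\,d\tau$ is $\pi$ times the coefficient of
$s^{-1}$ in $Q^*U$. Since $M-1<\alpha<M$, we have $\binom\alpha j>0$ for
$j\le M$, and $(-1)^{k}\binom\alpha k=(-1)^M\bigl|\binom\alpha k\bigr|$ for
$k>M$. Altogether,
\[
\frac{\cJ}{\beta^{2M+1}}=
\frac{\Gamma(\gamma+1/2)\,\Gamma(-M-1/2)}{\Gamma(-\alpha)}
-2\pi\sum_{j=0}^M\binom\alpha j\biggl|\binom\alpha{2M+1-j}\biggr|<0.\qedhere
\]
\end{proof}

\subsection{A family of polynomials}
Given numbers $c=(c_J)$ indexed by the sets $J\subset[m]$ with $|J|\ge2$, put
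\[
P(\zeta;c)=\sum_{\mathcal F}\prod_{J\in\mathcal F}c_J\,\zeta^{1-|J|}.
\]
The sum is over all families $\mathcal F$ of pairwise disjoint such sets, and
the empty family contributes $1$. Then $\zeta^MP(\zeta;c)$ is a monic
polynomial of degree $M$.

The next lemma realizes $Q^\beta$ in this form, in such a way that the zeros
leave $\mathbb H$ as soon as one element of $[m]$ is switched off.

\begin{lem}\label{lem:family}
There are real numbers $c_J(\eta)$ and functions $D_\eta,E_\eta\in\cA$,
depending continuously on $\eta\in[0,1]^m$, with the following properties,
where $Q_\eta=\zeta^MP(\zeta;c(\eta))$.
\begin{enumerate}[\rm (i)]
\item $c_J$ depends only on $\eta_j$, $j\in J$, and vanishes if one of these
coordinates is zero. If any coordinate of $\eta$ is zero, then $D_\eta=E_\eta=0$.
\item $Q_\eta+D_\eta\ne0$ on $\mathbb H$ for every $\eta$.
\item $\cJ(Q_\eta,D_\eta,E_\eta)<0$ for $\eta=\mathbf1=(1,\dots,1)$.
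\end{enumerate}
\end{lem}

\begin{proof}
Let $L_\eta$ be the Laplacian matrix of the complete graph on $[m]$ with edge
weights $\eta_i\eta_j$. Let $T_J(\eta)$ be the sum, over all trees with vertex
set $J$, of the products of the edge weights. The matrix-forest theorem (see
\cite{Ch82}) states that
\[
\det\bigl(\zeta I-m^{-1}L_\eta\bigr)=\zeta^mP(\zeta;c^0(\eta)),\qquad
c^0_J=(-m)^{1-|J|}\,|J|\,T_J.
\]
For $z\in\R^m$,
\[
0\le L_\eta z\cdot z=\sum_j\eta_j\sum_j\eta_jz_j^2-\Bigl(\sum_j\eta_jz_j\Bigr)^2
\le|z|^2\sum_j\eta_j.
\]
So if some $\eta_j$ vanishes, all zeros of $\zeta^MP(\zeta;c^0(\eta))$ lie in
$[0,1-1/m]$. For $\eta=\mathbf1$ this polynomial is $(\zeta-1)^M$.

Suppose that $c_J=b_{|J|}$ depends only on $|J|$. Then the coefficient of
$\zeta^{1-k}$ in $P$ is $\binom mkb_k$ plus a polynomial in $b_2,\dots,b_{k-1}$.
Hence $(b_2,\dots,b_m)\mapsto\zeta^MP$ is a homeomorphism of $\R^M$ onto the set
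of real monic polynomials of degree $M$. Since $Q^\beta\to(\zeta-1)^M$ as
$\beta\to0$, there are $\delta_k=\delta_k(\beta)\to0$ such that
\[
c_J(\eta)=c_J^0(\eta)+\delta_{|J|}\prod_{j\in J}\eta_j
\]
gives $Q_{\mathbf1}=Q^\beta$. Fix $\beta$ so small that $Q_\eta$ has no zeros in
$\Re\zeta\ge1-1/(2m)$ whenever some $\eta_j$ vanishes.

Let $\sigma(\eta)$ be the least $\sigma\ge0$ such that $Q_\eta$ has no zeros in
$\Re\zeta>1-1/(2m)+\sigma$. This function is continuous and vanishes if some
$\eta_j=0$. Let $\Pi_\eta$ be the Taylor polynomial of degree $M$, in the
variable $1/\zeta$, of $\log\{Q_\eta(\zeta)/Q_\eta(\zeta+\sigma(\eta))\}$. Put
\[
D_\eta(\zeta)=Q_\eta(\zeta+\sigma(\eta))\,e^{\Pi_\eta(1/\zeta)}-Q_\eta(\zeta).
\]
Then $D_\eta$ is holomorphic at infinity and is $O(1/\zeta)$ there. It depends
continuously on $\eta$ in $\cA$, it vanishes when $\sigma(\eta)=0$, and (ii)
holds. Finally, take $E$ from Lemma~\ref{lem:negative} with $D=D_{\mathbf1}$,
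and put $E_\eta=\eta_1\cdots\eta_mE$.
\end{proof}

\subsection{Uniform Laplace estimates}\label{sec:laplace}
Put $v(\xi)=(1+\xi^2)^{1/2}$, and let $\cW$ be the real linear span of the
functions
\[
w_b=(v+b)^{-2},\quad b\ge1.
\]
For $J\subset[m]$, let $\cW_J$ be the real span of the products
$\prod_{j\in J}w_j(\xi_j)$ with $w_j\in\cW$. We use the variable $\theta$
given by $\xi=\sinh\theta$, $v=\cosh\theta$. Each $w\in\cW$ is holomorphic in the
strip $|\Im\theta|\le3\pi/4$, and there
\begin{equation}\label{eq:w-decay}
|w|+|\partial_\theta w|\le Ce^{-2|\Re\theta|}.
\end{equation}

We begin with one variable. Let $\lambda,x\in\mathbb C$ and $|\Im x|<\Re\lambda$.
Using principal logarithms, define $r$ and $\vartheta$ by
$\lambda\pm ix=re^{\pm\vartheta}$. Then
\[
|\arg r|+|\Im\vartheta|<\frac\pi2,\qquad
ix\xi-\lambda v=-r\cosh(\theta-\vartheta).
\]
The path of steepest descent is
\[
\theta=\vartheta+u,\qquad u=2\arsinh\frac t{\sqrt{2r}},\qquad t\in\R,
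\]
and on it $r\cosh u=r+t^2$. The identity
$\tan\arg\sinh(u/2)=\tan(\Im u/2)\coth(\Re u/2)$ shows that $|\Im u|\le|\arg r|$.
So the path lies in the strip $|\Im\theta|<\pi/2$.

Put $\ell(t)=|r|^{1/2}+|t|$ and
\[
\Sigma_\kappa=\bigl\{t\in\mathbb C\colon|\Im t|<\kappa\,(|r|^{1/2}+|\Re t|)\bigr\}.
\]
Since $\Re r>0$, for a small absolute constant $\kappa$ we have
$|r+t^2|\asymp|2r+t^2|\asymp\ell^2$ on $\Sigma_{2\kappa}$. Hence $u$ extends
holomorphically to $\Sigma_{2\kappa}$, where, after decreasing $\kappa$,
\[
\Bigl|\frac{du}{dt}\Bigr|\asymp\frac1\ell,\qquad|\Im\theta|\le\frac{3\pi}4,\qquad
e^{|\Re u|}\asymp|\cosh u|\asymp\frac{\ell^2}{|r|}.
\]
Introduce the operator
\[
X=\frac{\sinh\vartheta}{\cosh u}\,\partial_\theta.
\]
We have $|\lambda|=|r\cosh\vartheta|$ and $|\Re\vartheta|\le|\Re\theta|+|\Re u|$.
So \eqref{eq:w-decay} implies that, on $\Sigma_{2\kappa}$,
\begin{equation}\label{eq:w-bounds}
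|w|+|Xw|\le C,\qquad\Bigl|\lambda\,\frac{dw}{dt}\Bigr|\le C\ell.
\end{equation}

Let $q(t)=(r+t^2)(2r+t^2)^{-1/2}$, so that $|q|\asymp\ell$. For real $t$, the
argument of $q$ lies between $-\frac12\arg r$ and $\arg r$, that is, in an
interval of length at most $3\pi/4$. Therefore
\begin{equation}\label{eq:q}
\Bigl|\int_\R e^{-t^2}q\,dt\Bigr|\asymp1+|r|^{1/2}
\asymp\int_\R e^{-t^2/2}(1+t^2)|q|\,dt.
\end{equation}
Let $\mu$ be the complex measure on $\R$ of total mass $1$ proportional to
$e^{-t^2}q(t)\,dt$. Its total variation is bounded by an absolute constant. In
the variable $u$,
\[
d\mu=\frac{e^{-r\cosh u}\cosh u\,du}{2K_1(r)},
\]
where $K_1$ is the Macdonald function \cite[10.32.9]{DLMF}. By \eqref{eq:q},
\[
S(\lambda,x)=\frac{2K_1(r)}r\ne0.
\]

If $F$ and $\partial_\theta F$ are bounded and holomorphic in the strip
$|\Im\theta|\le3\pi/4$, then
\begin{equation}\label{eq:parts}
\int_\R e^{ix\xi-\lambda v}F\,d\xi=\lambda S\int\bigl(1+\lambda^{-1}X\bigr)F\,d\mu.
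\end{equation}
Indeed, for real $\lambda$ and $ix$, write
$d\xi=(\cosh\vartheta\cosh u+\sinh\vartheta\sinh u)\,du$ and integrate the second
term by parts. The general case follows by analytic continuation.

We set $\cR w(\lambda,x)=\int Xw\,d\mu$. By \eqref{eq:w-bounds}, this function is
bounded. In $m$ variables we use the notation $r_j,\ell_j,X_j,\mu_j$ for the
objects attached to $(\lambda,x_j)$, and we put $X_J=\prod_{j\in J}X_j$ and
$\mu=\bigotimes_j\mu_j$. For $U\in\cW_J$, let
\[
\cR U(\lambda,x)=\int X_JU\,d\mu.
\]
Thus $\cR$ acts on products factor by factor. For real $x$ we also write
\[
S_0(x)=\frac{2K_1(|x|)}{|x|},\qquad\mathbf S(x)=\prod_{j=1}^mS_0(x_j).
\]

Now fix functions $W_J\in\cW_J$, $|J|\ge2$, and define
\begin{equation}\label{eq:V}
V(\xi)=\sum_{j=1}^mv(\xi_j)+W(\xi),\qquad W=-\sum_{|J|\ge2}y^{|J|-1}W_J.
\end{equation}
We have $v''=v^{-3}$ and
$|\partial^2W/\partial\xi_i\partial\xi_j|\le Cy\,(v(\xi_i)v(\xi_j))^{-3/2}$. So
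for small $y$ the function $V$ is convex, and it satisfies all assumptions made
before Proposition~\ref{prop:transfer}. From now on $\zeta=\lambda/y\in\mathbb H$.

\begin{lem}\label{lem:laplace}
For small $y$ there is a nowhere vanishing function $\Psi$ on $\Omega_y$ such
that, uniformly on $\Omega_y$,
\begin{align}
\psi&=\Psi\,\bigl\{P\bigl(\zeta;(\cR W_J)\bigr)+O(y)\bigr\},\label{eq:psi-asymp}\\
I[y^mU]&=\Psi\,\bigl\{\zeta^{-m}\cR U+O(y)\bigr\}\quad
\text{for each fixed }U\in\cW_{[m]}.\label{eq:U-asymp}
\end{align}
For fixed $\zeta$ and fixed $x\in(\R\setminus\{0\})^m$, we have
$y^{-m}\Psi(y\zeta,x)\to\zeta^m\mathbf S(x)$ as $y\to0$.
\end{lem}

\begin{proof}
Regard $\Phi=\lambda W$ as a function of $t$ on the product $\Sigma$ of the
regions $\Sigma_{2\kappa}$ attached to $r_1,\dots,r_m$. We first find a number
$\Phi_*$ such that every bounded holomorphic function $G$ on $\Sigma$ satisfies
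\begin{equation}\label{eq:shift}
\int e^{-\Phi}G\,d\mu=e^{-\Phi_*}\Bigl\{\int G\,d\mu+O\bigl(y\sup_\Sigma|G|\bigr)\Bigr\}.
\end{equation}

By \eqref{eq:w-bounds}, $|\partial\Phi/\partial t_j|\le Cy\ell_j$ on $\Sigma$.
Every point of $\Sigma_\kappa$ is the center of a disc of radius $c\ell$ inside
$\Sigma_{2\kappa}$. So on the product of the regions $\Sigma_\kappa$, Cauchy's
inequality gives
\[
\Bigl|\frac{\partial^2\Phi}{\partial t_j\partial t_k}\Bigr|
\le Cy\min\Bigl\{\frac{\ell_j}{\ell_k},\frac{\ell_k}{\ell_j}\Bigr\}\le Cy,\qquad
\Bigl|\frac{\partial G}{\partial t_j}\Bigr|\le\frac{C\sup|G|}{\ell_j},\qquad
\Bigl|\frac{q_j'}{q_j}\Bigr|\le\frac C{\ell_j}.
\]
For small $y$, the map $t\mapsto-\frac12\nabla\Phi(t)$ sends the polydisc
$|t_j|\le\frac\kappa2|r_j|^{1/2}$ into itself. By Brouwer's theorem it has a
fixed point $t^*$, and $|t_j^*|\le Cy|r_j|^{1/2}$. Put
$\Phi_*=\sum_j(t_j^*)^2+\Phi(t^*)$.

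Move the integration from $\R^m$ to $t^*+\R^m$. This is allowed because $\Phi$ is
bounded on $\Sigma$ for fixed $\lambda$. For $t=t^*+s$ with $s\in\R^m$, the
estimates above yield
\begin{gather*}
\sum_jt_j^2+\Phi(t)=\Phi_*+|s|^2+O(y|s|^2),\\
q_j(t_j)=q_j(s_j)(1+O(y)),\qquad G(t)=G(s)+O(y\sup|G|).
\end{gather*}
Together with \eqref{eq:q}, this proves \eqref{eq:shift}.

Applying \eqref{eq:parts} in each variable, we get, for $F=1$ or $F=y^mU$,
\begin{equation}\label{eq:parts-m}
I[F]=\lambda^m\prod_jS(\lambda,x_j)\int\prod_j\bigl(1+\lambda^{-1}X_j\bigr)
\bigl(e^{-\lambda W}F\bigr)\,d\mu.
\end{equation}
The $X_j$ are derivations acting in different variables. Hence
\[
e^{\lambda W}\prod_j\bigl(1+\lambda^{-1}X_j\bigr)e^{-\lambda W}
=\sum_{\mathcal F}\prod_{J\in\mathcal F}\bigl(-\lambda^{1-|J|}X_JW\bigr),
\]
where $\mathcal F$ now runs over all families of disjoint nonempty subsets of
$[m]$. Only the terms $W_{J'}$ with $J'\supset J$ contribute to $X_JW$. Since
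$|\zeta|\ge1$, \eqref{eq:w-bounds} shows that on $\Sigma$
\[
-\lambda^{1-|J|}X_JW=\zeta^{1-|J|}X_JW_J+O(y),
\]
with $W_J=0$ for $|J|=1$. The sum therefore equals $P(\zeta;(X_JW_J))+O(y)$. The
sets in each family are disjoint, so the integral of this expression against
$\mu$ is $P(\zeta;(\cR W_J))+O(y)$. By \eqref{eq:shift}, formula
\eqref{eq:psi-asymp} holds with
\[
\Psi=e^{-\Phi_*}\lambda^m\prod_jS(\lambda,x_j).
\]

For $F=y^mU$, expand the integrand in \eqref{eq:parts-m} by Leibniz's rule. The
terms in which $U$ is differentiated in the variables of a set $J$ equal
$e^{-\lambda W}y^{m-|J|}\zeta^{-|J|}X_JU$ times a bounded function, and this
function is $1$ for $J=[m]$. This gives \eqref{eq:U-asymp}. Finally,
$\Phi_*=O(y^2)$ for fixed $\zeta$ and $x$, which proves the last assertion.
\end{proof}

\subsection{Prescribing the coefficients}
For $w\in\cW$ and $x>0$, put
\[
\cR_0w(x)=\frac1{S_0(x)}\int_\R e^{ix\xi}w(\xi)\,d\xi,\qquad
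\chi(x)=\min\{1,x^2\}.
\]

\begin{lem}\label{lem:density}
The functions $\cR_0w/\chi$, $w\in\cW$, extend continuously to $[0,\infty]$ and
are dense in the real space $C[0,\infty]$. Moreover, as $\lambda\to0$,
\[
\cR w(\lambda,x)-\cR_0w(|\Re x|)\to0\quad\text{uniformly for }|\Im x|<\Re\lambda.
\]
\end{lem}

\begin{proof}
Wrap the contour of integration around the cut $i[1,\infty)$, on whose sides
$\xi=i\nu$ and $v=\pm i\sqrt{\nu^2-1}$. Using
$S_0(x)=2\int_1^\infty e^{-x\nu}\sqrt{\nu^2-1}\,d\nu$ \cite[10.32.8]{DLMF}, we find
\[
\cR_0w_b(x)=\int_1^\infty\frac{2b\,d\pi_x(\nu)}{(b^2+\nu^2-1)^2},\qquad
d\pi_x=\frac{2e^{-x\nu}\sqrt{\nu^2-1}}{S_0(x)}\,d\nu.
\]
The probability measures $\pi_x$ tend to $\delta_1$ as $x\to\infty$, and
$\chi S_0\to2$ as $x\to0$. So the measures $\nu^{-4}\pi_x/\chi(x)$ have bounded
mass and extend weakly continuously to $x\in[0,\infty]$. This gives the
continuity, with $\cR_0w_b(0)=0$ and $\cR_0w_b(\infty)=2b^{-3}$.

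Let a finite signed measure $\varsigma$ on $[0,\infty]$ annihilate all
$\cR_0w_b/\chi$, and put
\[
\varsigma^*=\int\frac{\nu^{-4}\pi_x}{\chi(x)}\,d\varsigma(x).
\]
Differentiation in $b^2$ at $b=1$ gives $\int\nu^{-2k}\,d\varsigma^*=0$ for all
$k\ge0$, so $\varsigma^*=0$. The atom of $\varsigma^*$ at $\nu=1$ is
$\varsigma(\{\infty\})$. Its density for $\nu>1$ is a positive function times the
Laplace transform of $\varsigma/(\chi S_0)$ restricted to $[0,\infty)$. Hence
$\varsigma=0$, and density follows.

For the last assertion, it suffices to consider sequences with $\lambda\to0$ and
$\Re x\to x_0\in[-\infty,\infty]$. By \eqref{eq:parts},
\[
\cR w(\lambda,x)=\frac r{2K_1(r)}\int_\R e^{ix\xi-\lambda v}w\,d\xi+O(|\lambda|).
\]
If $x_0$ is finite, then $r\to|x_0|$. Since $|e^{ix\xi-\lambda v}|\le1$ and
$w\in L^1$, the limit is $\cR_0w(|x_0|)$, also when $x_0=0$. If $x_0=\pm\infty$,
then $|r|\to\infty$ and $\vartheta\to\pm i\pi/2$. For fixed $t$ we then have
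$u\to0$, $q/\sqrt{r/2}\to1$ and $Xw_b\to2b^{-3}$. Dominated convergence gives
$\cR w_b\to2b^{-3}$.
\end{proof}

We extend $\cR_0$ to $\cW_J$ factor by factor, and regard $\cR_0U$ as a function
on $\R^m$ that is even in each variable.

\begin{lem}\label{lem:data}
There exist $W_J\in\cW_J$ and finitely many $U_k,U_k'\in\cW_{[m]}$, $k\ge0$,
such that the functions
\[
Q_x=\zeta^MP\bigl(\zeta;(\cR_0W_J(x))\bigr),\quad
D_x=\sum_k\frac{\cR_0U_k(x)}{\zeta^{k+1}},\quad
E_x=\sum_k\frac{\cR_0U'_k(x)}{\zeta^{k+1}}
\]
satisfy
\begin{gather}
\inf\bigl\{|\zeta^{-M}(Q_x+D_x)|\colon\zeta\in\mathbb H,\ x\in\R^m\bigr\}>0,
\label{eq:zero-free}\\
\mathcal I=\int_{\R^m}\mathbf S(x)^2\,\cJ(Q_x,D_x,E_x)\,dx<0.\label{eq:I-negative}
\end{gather}
\end{lem}

\begin{proof}
Take a continuous function $\phi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[1,2]$
and to $0$ outside $[1-\varepsilon,2+\varepsilon]$. In Lemma~\ref{lem:family},
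substitute $\eta_j=\phi(|x_j|)$. The resulting data satisfy
\eqref{eq:zero-free} by compactness. The value of $\cJ$ is a fixed negative
number when all $|x_j|\in[1,2]$. It is zero when some
$|x_j|\notin[1-\varepsilon,2+\varepsilon]$, and it is bounded independently of
$\varepsilon$ elsewhere. So \eqref{eq:I-negative} holds for small $\varepsilon$.

It remains to approximate these data. The map $\zeta\mapsto1/\zeta$ sends
$\mathbb H\cup\{\infty\}$ onto a closed disc. Fej\'er means in this disc
approximate $\zeta D_\eta$ and $\zeta E_\eta$, uniformly in $\eta$, by real
polynomials in $1/\zeta$. The procedure is linear, so the coefficients are
continuous in $\eta$ and vanish when some $\eta_j=0$.

As functions of $(|x_j|)_{j\in J}$, all coefficients are now continuous with
compact support in $(0,\infty)^J$, where $J=[m]$ for those of $D$ and $E$. By
Lemma~\ref{lem:density} and the Stone--Weierstrass theorem, each of them can be
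approximated by an element of $\cR_0\cW_J$ with error at most
$\varepsilon'\prod_{j\in J}\chi(|x_j|)$, for any $\varepsilon'>0$.

Condition \eqref{eq:zero-free} is stable under small uniform perturbations.
Condition \eqref{eq:I-negative} is stable under both approximations by
dominated convergence, because $|\cJ|\le C\prod_j\chi(|x_j|)^2$ and
$\chi S_0\in L^2(0,\infty)$.
\end{proof}

\subsection{An admissible function}
Fix the functions of Lemma~\ref{lem:data}, define $V$ by \eqref{eq:V}, and
introduce the amplitudes
\[
a_1=y^m\sum_k\zeta^{-k}U_k,\qquad a_2=y^m\sum_k\zeta^{-k}U_k'.
\]
Put $\widetilde\psi=\psi+I[a_1]$. By Lemma~\ref{lem:laplace}, uniformly on
$\Omega_y$,
\[
\frac{\widetilde\psi}\Psi=P\bigl(\zeta;(\cR W_J)\bigr)+\sum_k\zeta^{-m-k}\cR U_k+O(y),
\qquad\frac{I[a_2]}\Psi=O(1).
\]
The functions $\cR W_J$ and $\cR U_k$ are bounded. So there is $C_0$ such that
$|\widetilde\psi/\Psi-1|\le1/2$ for $|\zeta|\ge C_0$ and small $y$. If
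$|\zeta|\le C_0$, then $|\lambda|\le C_0y$, and Lemma~\ref{lem:density} gives,
uniformly,
\[
\widetilde\psi/\Psi=\zeta^{-M}\bigl(Q_{\Re x}+D_{\Re x}\bigr)+o(1),\quad y\to0.
\]
In view of \eqref{eq:zero-free}, we conclude that $|\widetilde\psi|\ge c|\Psi|$ on
all of $\Omega_y$ when $y$ is small.

Thus $\widetilde\psi$ has no zeros in the convex set $\Omega_y$, and the function
$\rho=I[a_2]/\widetilde\psi$ is holomorphic there and bounded independently of
$y$. Define
\[
g=\widetilde\psi^{\,1/\alpha}(1+\rho).
\]
Since $|g|^\alpha\le C|I[1+a_1]|$, Proposition~\ref{prop:transfer} applies to $g$.

\subsection{Asymptotics of the $L^p$ norm}
Let $h=I[a_1+\alpha a_2]$, so that $\widetilde\psi(1+\alpha\rho)=\psi+h$. Then
\begin{equation}\label{eq:g-expansion}
|g|^p=|\psi|^2+2\Re\bigl(h\overline\psi\bigr)+\Delta,
\end{equation}
where
\[
\Delta=|h|^2+|\widetilde\psi|^2\bigl(|1+\rho|^p-|1+\alpha\rho|^2\bigr).
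\]
By \eqref{eq:taylor},
\begin{equation}\label{eq:Delta-bound}
|\Delta|\le C\bigl(|I[a_1]|^2+|I[a_2]|^2\bigr).
\end{equation}

\begin{lem}\label{lem:Delta}
As $y\to0$, we have $y^{-2m}\langle\Delta\rangle\to\mathcal I/\pi$.
\end{lem}

\begin{proof}
Parametrize the line $\Re\lambda=y$ by $\zeta=1+i\tau$. Then $d\omega$ becomes
$d\tau/(\pi|\zeta|^2)$, which does not depend on $y$. For fixed $\tau$ and
$x\in(\R\setminus\{0\})^m$, Lemmas~\ref{lem:laplace} and~\ref{lem:density} give
\[
y^{-m}\psi\to\zeta\,\mathbf S\,Q_x,\qquad
y^{-m}I[a_1]\to\zeta\,\mathbf S\,D_x,\qquad
y^{-m}I[a_2]\to\zeta\,\mathbf S\,E_x.
\]
So $y^{-2m}\Delta$ tends pointwise to $|\zeta|^2\mathbf S^2$ times the integrand in
\eqref{eq:J}.

The function $y^{-m}I[a_1]$ is the Fourier transform in $\xi$ of
$e^{-y\zeta V}\sum_k\zeta^{-k}U_k$, and the latter converges in
$L^2(d\xi\,d\omega)$. By Plancherel's theorem, $y^{-m}I[a_1]$ converges in
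$L^2(dx\,d\omega)$, and the same is true for $a_2$. Hence the majorant in
\eqref{eq:Delta-bound}, divided by $y^{2m}$, converges in $L^1$. The generalized
dominated convergence theorem completes the proof.
\end{proof}

\subsection{Completion of the proof}
Put $h_0=\Re h(2y,0)$. Integrating \eqref{eq:g-expansion} and using
\eqref{eq:reproducing}, we obtain the exact identity
\[
\langle|g|^p\rangle=(2\pi)^m(Z+2h_0)+\langle\Delta\rangle.
\]
Since $U_k,U_k'\in L^1(\R^m)$, both $I[a_1]$ and $I[a_2]$ are $O(y^m)$ at the
point $(2y,0)$. Thus \eqref{eq:g-expansion} and \eqref{eq:Delta-bound} give
\[
|g(2y,0)|^p=Z^2+2Zh_0+O(y^{2m}).
\]
Also $Z\asymp y^{-m}$. Therefore, by Lemma~\ref{lem:Delta},
\[
\frac{(2\pi)^m}Z\,|g(2y,0)|^p-\langle|g|^p\rangle
=-\langle\Delta\rangle+O(y^{3m})
=y^{2m}\Bigl(-\frac{\mathcal I}\pi+o(1)\Bigr).
\]
By \eqref{eq:I-negative}, this is positive for small $y$. For such $y$ the
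right-hand side of \eqref{eq:transfer} exceeds $1$, and so $\Lambda(p)>p/2$.

\begin{rem}
Proposition~\ref{prop:transfer} uses only the bodies $B_R$. Hence
\eqref{eq:question} already fails for one of them, and these bodies have
real-analytic boundary and are symmetric in every coordinate hyperplane. Since
$\cC_p(K)$ increases with $K$, it also fails for a polytope containing $B_R$ and
having nearly the same volume. The argument gives no useful numerical bound
for $\Lambda(p)-p/2$ or for the least dimension in which \eqref{eq:question}
fails. We leave both questions open.
\end{rem}

\section{Upper estimate in Theorem~\ref{thm:main}}

\subsection{Application of Beckner's inequality}
Let $1<s\le2$, $1/s+1/s'=1$, and $\widehat F(\xi)=\int F(x)e^{-2\pi ix\cdot\xi}\,dx$.
The sharp Hausdorff--Young inequality \cite{Be75} reads
\[
\|\widehat F\|_{s'}\le A_s^d\,\|F\|_s,\qquad
A_s=\bigl(s^{1/s}/(s')^{1/s'}\bigr)^{1/2}.
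\]
Here $A_2=1$, and $A_s<1$ for $s<2$.

Put $k=\lceil p/2\rceil$ and $s=p/k\in(1,2]$. If $f\in\PW_K^p$, then $F=f^k$
belongs to $L^s$, and $\widehat F$ is supported in $kK/(2\pi)$. By H\"older's
inequality,
\[
|f(0)|^p=|F(0)|^s\le\|\widehat F\|_1^s
\le\frac{k^d|K|}{(2\pi)^d}\,\|\widehat F\|_{s'}^s
\le\frac{k^d|K|}{(2\pi)^d}\,A_s^{sd}\,\|f\|_p^p.
\]
Thus $\Lambda(p)\le kA_s^s$. If $p$ is not an even integer, this is less than $k$.
If $p$ is an even integer, it equals $p/2$, and \eqref{eq:weak-lower} shows that
$\Lambda(p)=p/2$. Theorem~\ref{thm:main} is proved.

\subsection{Proof of the corollaries}
Choose $c_p$ with $1<c_p<2\Lambda(p)/p$. For every large $d$ there is an
origin-symmetric body $K\subset\R^d$ such that
\begin{equation}\label{eq:body}
\cL_p(K)>(c_p\,p/2)^d.
\end{equation}
Since $\cL_{2k}(K)\le k^d$ by \eqref{eq:NW}, Corollary~\ref{cor:monotone} follows.

By \eqref{eq:body}, some $f\in\PW_K^p$ satisfies
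\begin{equation}\label{eq:f-body}
|f(0)|^p>(c_p\,p/2)^d\,(2\pi)^{-d}|K|\,\|f\|_p^p.
\end{equation}
Multiply $f$ by $\varphi(\varepsilon x)$, where $\varphi$ is a Schwartz function
with compact spectrum and $\varphi(0)=1$, and replace $K$ by a slightly larger
dilate. For small $\varepsilon$, inequality \eqref{eq:f-body} survives, so we may
assume that $f$ is a Schwartz function. The periodization
\[
T_n(x)=\sum_{j\in\mathbb Z^d}f\bigl(n(x+2\pi j)\bigr)
\]
is a trigonometric polynomial with spectrum in $\Gamma=nK$. As $n\to\infty$,
\[
T_n(0)\to f(0),\qquad\|T_n\|_p^p\sim(2\pi n)^{-d}\|f\|_p^p,\qquad
\#\Bigl(\mathbb Z^d\cap\frac p2\,\Gamma\Bigr)\sim\Bigl(\frac{pn}2\Bigr)^d|K|.
\]
Hence $T=T_n$ satisfies the inequality of Corollary~\ref{cor:torus} for large $n$.

\end{document}
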